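# Mixing Probability and the Half Chance of the Posi-nega Switch in the Globally Coupled Map Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the globally coupled map lattice (GCML) near its chaotic coherent motion, where the transient of the posi-nega switch takes place. Shimada and Tsukada argued by linearization that the maps never mix across their mean field there. We replace this argument by theorems on the nonlinear lattice. For almost all parameters at which the coherent motion is unstable, the order of the maps survives an arbitrarily long transient with high probability, uniformly in the number of maps. Mixing nevertheless occurs, and for a positive measure set of parameters we determine the order of its probability up to a logarithm. For one-band chaos we prove that the two outcomes of the switch are asymptotically equally likely, and that thin clusters attain these probabilities without mixing at any time.

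## 1. Introduction

The GCML consists of $N$ logistic maps $f(x)=1-ax^2$ which evolve by

$$x_i(t+1)=\kappa f(x_i(t))+\frac{\varepsilon}{N}\sum_{j=1}^N f(x_j(t)),\qquad \kappa=1-\varepsilon. \tag{1}$$

We take $0<a<2$ and $0<\varepsilon<1$. Kaneko[1] found that two clusters oscillating in opposite phase can be driven into a chaotic transient, from which they return with their members unchanged. In about half of the runs their phases are exchanged. This is the posi-nega switch.

Shimada[2] and Shimada and Tsukada[3] observed that the transient is nearly coherent. To first order, all deviations from the mean field are then multiplied by a common factor, and they concluded that the maps never mix. They also traced the switch to the parity of the duration of the transient. Their argument does not bound the accumulated second order terms, which dominate when the mean field passes near zero. Nor does it show that the two parities are equally likely. The stability of cluster states[4] and the spurious numerical merging of maps[5] have been studied in detail, but we know of no theorem on either question.

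We answer both for an ensemble started at distance $s\to0$ from the coherent motion. In this limit the duration of the transient diverges.

* The order of all $N$ maps survives until their spread reaches $\rho$, except with a probability that vanishes with $\rho$ uniformly in $N$. Mixing has probability at least a constant times $\rho$, so "never" is false (Theorem 1). For Benedicks–Carleson parameters the upper bound is $O(\rho\log(1/\rho))$.
* For one-band chaos, all phases of a stable two-cluster cycle have the same limiting probability. Thin clusters attain it with no mixing, including the stage far from coherence (Theorem 2).
* In an explicit parameter range, clusters of any fixed relative width are re-sorted into any prescribed pair of equal clusters with non-vanishing probability (Theorem 3).

The main tool is a renewal theorem for the derivative of $f$ which needs no rate of decay of correlations. Related results are known for random walks, Markov chains and expanding Markov maps[6,7]. We borrow the weak limit method from Feller[6], magnification at a density point from the rigidity theory of line fields[8], and the use of backward orbits from Ledrappier[9].

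## 2. Cluster Shape and Cluster Attractor

We first separate the size of the cloud of maps from its shape. A *shape* is a vector $v\in[-1,1]^N$ with largest entry $1$ and smallest entry $-1$. A bar denotes the average over entries, $V=\overline{v^2}-\bar v^2$, and $\|\cdot\|$ is the maximum norm. Write $x_i=c+rv_i$, where $r\neq0$ has either sign, and put $z=r/c$. The mean field is $h=c+r\bar v=c(1+z\bar v)$. Substitution in (1) gives the exact equations

$$h'=f(h)-ar^2V,\qquad r'=\kappa f'(c)\,r,\qquad v_i'=v_i+\frac z2(v_i^2-1). \tag{2}$$

For $|z|<1$ the last map is an increasing bijection of $[-1,1]$. It multiplies the distance to either end point by at most $1+|z|$. Put $S_T=\sum_{t<T}|z_t|$. *If $S_T<1$, the maps keep their order up to time $T$, apart from overall reversals, and*

$$\|v_T-v_0\|\le S_T/2,\qquad \|v_T-u^*\|\le e^{S_T}\|v_0-u^*\|. \tag{3}$$

Here $u^*$ is any *two-cluster shape*, that is, one with all entries $\pm1$.

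We say that the maps *mix* if the signs of the $x_i-h$ come to differ both from the initial signs and from their opposites. If all $d_i=v_i-\bar v$ are nonzero, (1) gives

$$x_i'-h'=-2a\kappa r\,(h/r-g_i)\,(x_i-h),\qquad g_i=\frac{V-d_i^2}{2d_i}. \tag{4}$$

Thus a step mixes the maps if $\min g_i<h/r<\max g_i$. We put

$$\Delta(v)=\min|d_i|,\qquad W(v)=\max g_i-\min g_i .$$

The equation $g_i=g$ is quadratic in $d_i$, so $W>0$ whenever $v$ has three distinct entries.

Let us turn to the attractors. A two-cluster shape is fixed by (2). The pair $(h,r)$ then follows a plane map, which depends on $u^*$ only through the fraction $\theta$ of entries $+1$. We call a cycle with $r\ne0$ *stable* if its two multipliers and the two split multipliers $\prod\kappa f'(c\pm r)$ lie inside the unit circle. The latter act on the zero-sum vectors of each cluster[1,3]. The projections onto these subspaces have norm at most $2$, and the second derivative of (1) has norm at most $2a$. Hence, at fixed $\theta$, a stable cycle attracts a ball in the maximum norm exponentially, with constants independent of $N$.

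For $\theta=1/2$ the period-two cycle, studied in [4], is explicit. With $X=2a\kappa h>0$ and $Q=2a\kappa|r|$, eq. (2) reads

$$X^2+Q^2=1+Q_*^2-2\kappa(X'-1),\qquad Q'=XQ, \tag{5}$$

where $Q_*^2=4a\kappa^2-2\kappa-1$. The fixed point $(1,Q_*)$ is a cycle on which $r$ alternates in sign. Its Jacobian has trace $1-1/\kappa$ and determinant $(Q_*^2-1)/\kappa$. Both split multipliers equal $1-Q_*^2$. It is therefore stable for

$$3<4a\kappa^2<2+3\kappa. \tag{6}$$

We need to connect this cycle with the coherent motion. Consider the region

$$\mathcal R=\{X>1,\ Q>0,\ Q^2+2\kappa(X-1)<Q_*^2\}.$$

It has $(1,Q_*)$ as a corner, so it meets the basin. Given $(X',Q')\in\mathcal R$, insert $Q=Q'/X$ in (5). The left side is too small at $X=1$ and too large as $X\to\infty$, so there is a root $X>1$. This preimage lies in $\mathcal R$, because $Q^2+2\kappa(X-1)<Q^2+X^2-1<Q_*^2$.

We obtain a backward orbit $(X_n,Q_n)$ in $\mathcal R$ with $Q_n$ decreasing. A positive limit of $Q_n$ would force $X_n\to1$, and then $Q_n\to Q_*$, which is impossible. So $Q_n\to0$. Let $x^*$ be the positive fixed point of $f$. Then $X^\circ=2a\kappa x^*$ solves $X^2+2\kappa X=4a\kappa^2$, so $X^\circ>1$, and

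$$(X_{n+1}-X^\circ)(X_{n+1}+X^\circ)=-2\kappa(X_n-X^\circ)-Q_{n+1}^2 .$$

Hence $X_n\to X^\circ$.

**Lemma 1.** *Under (6), the period-two cycle with $\theta=1/2$ is stable, and the coherent fixed point $x_i\equiv x^*$ lies in the closure of its basin.*

We now specify the transient. Suppose that $f$ has an absolutely continuous invariant probability measure $\mu$. It is known[10] that $\mu$ is ergodic and that its support $I$ is a cycle of $q$ intervals, the bands. Every subinterval of $I$ has an iterate covering any given band. Let $I^\circ$ be the union of the interiors of the bands; it contains $0$. We assume throughout that

$$\Lambda=\int\log|\kappa f'|\,d\mu>0,\qquad f^k(0)\in I^\circ\ \text{ for some }k\ge1. \tag{A}$$

The first condition says that the coherent motion is unstable. The second can fail only if the orbit of $0$ is finite, which excludes countably many $a$. For almost every $a$, either $\mu$ exists or $f$ has an attracting cycle[11], and in the latter case the coherent motion is stable. So (A) covers almost all unstable cases.

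Every $y\in I^\circ$ has a dense set of *regular preimages* in $I$, meaning points $y'$ with $f^n(y')=y$ and $(f^n)'(y')\ne0$. Indeed, on any subinterval some $f^n-y$ changes sign, and all critical points of $f^n$ are turning points.

Fix a continuous probability density $\varphi(y,\xi)$ with compact support in $I^\circ\times\mathbb R^*$, where $\mathbb R^*=\mathbb R\setminus\{0\}$. Let $P_{s,u}$ be the law of the orbit with $h_0=y$, $r_0=s\xi$ and $v_0=u$. For small $s$ this orbit stays in $[-1,1]^N$. Let $\tau$ be the first time at which $\max x_i-\min x_i>2\rho$. Unless stated otherwise, the constants $C,c_0>0$ do not depend on $N$, $u$, $s$, $\rho$ or the length of an orbit.

By (3), the problem of the memory is now the following. *How large is $S_\tau$ when $s\to0$?*

## 3. Transient Process in the Linear Approximation

The approximation of [2,3] is the map

$$L(y,R)=(f(y),\kappa f'(y)R)$$

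of $I\times\mathbb R^*$. It commutes with rescalings of $R$ and preserves $d\nu=d\mu\,dR/(2|R|)$. Put $Z_t=R_t/y_t$ and $\Sigma_T=\sum_{t<T}|Z_t|$. Then

$$\Sigma_T=|R_T|D_T,\qquad D_T=\sum_{t<T}\frac{1}{|y_t|\,\kappa^{T-t}\,|(f^{T-t})'(y_t)|}.$$

We begin by showing that $D_T$ is often bounded. Let $\hat\mu$ be the stationary extension of $\mu$ to two-sided orbits, and let $D$ be the same sum taken over the whole past of $y_0$. By (A), $\log|y|$ is integrable. By the ergodic theorem, $|y_{-n}|$ decays at most subexponentially, while the rest of the denominator grows at rate $\Lambda$. So $D<\infty$ almost surely.

Regard an orbit segment as a function of its end point $Y$. We have $\sum_{t<T}|d\log|y_t|/dY|\le D_T$, and hence $|dD_T/dY|\le2D_T^2$. If $D_T\le M$, the inverse branch $\psi$ of $f^T$ along the segment therefore extends to $|Y-y_T|\le1/(4M)$. On this interval

$$D_T\le2M,\qquad|\psi''/\psi'|\le2M,\qquad|\psi'|\le4M\kappa^T. \tag{7}$$

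Choose $M$ and an open interval $J$ of length $1/(4M)$ with $p_0=\hat\mu(y_0\in J,\,D\le M)>0$. Consider the branches of $f^{-T}$ on $J$ which have $D_T\le M$ at some point. Their images are disjoint, have total $\mu$-measure at least $p_0$, and shrink uniformly as $T\to\infty$. For a Borel set $A\subset J$, (7) gives $|\psi A|/|\psi J|\ge |A|/(e|J|)$. Approximating the density of $\mu$ in $L^1$ by uniformly continuous functions, and letting $T\to\infty$, we get

$$\hat\mu(y_0\in A,\,D\le2M)\ge p_0|A|/(e|J|).$$

Any point of $I^\circ$ has a regular preimage in $J$. Finitely many forward steps carry the estimate to a neighbourhood of that point, with new constants.

**Lemma 2.** *Every point of $I^\circ$ has a neighbourhood $J$ and constants $M\ge1$, $c_0>0$ such that $\hat\mu(y_0\in A,\,D\le M)\ge c_0|A|$ for all Borel $A\subset J$. In particular $\mu$ is equivalent to Lebesgue measure on $I$.*

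Next we determine the bounded solutions of

$$b=\omega\,b\circ L\quad\text{a.e.},\qquad \omega^p=1,\quad \gcd(p,q)=1. \tag{8}$$

By convolution in $\log|R|$, it suffices to treat solutions that are uniformly Lipschitz in $\log|R|$. Almost every $y\in I^\circ$ is then a Lebesgue point of $b(\cdot,R)$ for every $R$. By recurrence for $\hat\mu$, almost every $y$ also has $D_n\le M$ for some $M$ and infinitely many $n$.

Fix such a $y$, and let $\psi_n$ be the corresponding branches. Equation (8) gives

$$b_n(Y,R):=\omega^n b\big(Y,\kappa^n(f^n)'(y)R\big)=b\big(\psi_nY,\,G_n(Y)R\big)$$

on the domain of $\psi_n$, where $G_n(Y)=\psi_n'(Y)/\psi_n'(f^ny)$. By (7) we can pass to a subsequence for which $G_n$ converges uniformly on a fixed interval $J$ to a continuous $G>0$. We may also assume that $b_n\to b_*$ weak-* on $I\times\mathbb R^*$. The limit solves (8). Bounded distortion and the Lebesgue point property give

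$$b_*(Y,R)=b(y,G(Y)R)\qquad(Y\in J). \tag{9}$$

Thus $Y\mapsto b_*(Y,\cdot)$ is continuous on $J$ in the supremum norm over $R$. Using regular preimages in $J$ and (8), we obtain a version with this continuity on all of $I^\circ$.

Now we use the critical point. Put $B=b_*(f^k(0),\cdot)$, with $k$ as in (A). As $Y\to0$, continuity and (8) give

$$\sup_R\big|b_*(0,R)-\omega^kB\big(\kappa^k(f^k)'(Y)R\big)\big|\to0 .$$

The factor $(f^k)'(Y)$ takes all small nonzero values of both signs. Hence $\sup_R|B(tR)-B(t'R)|\to0$ as $t,t'\to0$. This supremum depends only on $t'/t$, so $B$ is constant.

It follows that $b_*(Y,\cdot)$ is constant at every regular preimage of $f^k(0)$ in $I^\circ$, and by density everywhere in $I^\circ$. By (9), $b(y,\cdot)$ is constant for almost every $y$. Then $b_n=\omega^nb$, and (9) shows that $b$ is constant on $J$. Since iterates of $J$ cover the bands, $b$ is constant on each band, and $b=\omega^qb$. *Every bounded solution of (8) is therefore constant, and it vanishes unless $\omega=1$.*

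This yields a renewal theorem. Let $b$ be bounded and vanish for large $|R|$, and suppose that $\sigma=b-\omega\,b\circ L$ is in $L^1(\nu)$. As $s\to0$, $\sigma(y,s\xi)$ tends to zero locally in $L^1$. So every weak-* limit of $b(y,s\xi)$ solves (8) and is a constant $\ell$.

To find $\ell$ when $\omega=1$, let $\chi_s$ be the indicator of $|R|>s$. The function $\chi_1\circ L-\chi_1$ is integrable, with integral $\Lambda$. Invariance of $\nu$, applied to $b\chi_s$, gives

$$\int b\,(\chi_s\circ L-\chi_s)\,d\nu=\int\sigma\,(\chi_s\circ L)\,d\nu .$$

Rescaling $R$ on the left and letting $s\to0$, we find $\ell\Lambda=\int\sigma\,d\nu$.

**Lemma 3.** *For such $b$, for $\omega$ as in (8), and for every integrable $\phi$,*

$$\lim_{s\to0}\int b(y,s\xi)\,\phi(y,\xi)\,dy\,d\xi=\ell\int\phi ,$$

*where $\ell=\Lambda^{-1}\int\sigma\,d\nu$ if $\omega=1$, and $\ell=0$ otherwise.*

We need four applications. In the first three, $\tau_L$ is the first time with $|R_t|>\rho$, which is finite almost everywhere, and $b=0$ for $|R|>\rho$. The set on which a step crosses the level $\rho$ has finite measure $\nu$. Together with the bounds below, this makes $\sigma$ integrable.

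(i) Take $b=\omega^{\tau_L}1_E(y_{\tau_L},R_{\tau_L})$ for a Borel set $E$. Then $\sigma$ is supported on the crossing set. Fourier inversion in $\omega$ gives, for $p$ coprime to $q$,

$$\mathrm{Prob}\big(\tau_L\equiv j\ (\mathrm{mod}\ p),\ (y_{\tau_L},R_{\tau_L})\in E\big)\to\nu_\rho(E)/p. \tag{10}$$

By the formula for $\ell$ and dominated convergence, $\nu_\rho$ is a probability measure. It does not depend on $\varphi$.

(ii) Take $b=\min(1,\Sigma_{\tau_L}/\gamma)$. Then $0\le\sigma\le\min(1,|Z_0|/\gamma)$ for $|R|\le\rho$, and $\sigma\le0$ elsewhere. Since $\min(1,x)\le2x/(1+x)$,

$$\ell\le\frac2\Lambda\,\Omega(\rho/\gamma),\qquad\Omega(t):=\int\log\Big(1+\frac t{|y|}\Big)d\mu(y). \tag{11}$$

The function $\Omega$ is concave and tends to $0$ with $t$.

(iii) Let $b$ indicate that $|R_t|>(1-\gamma)\rho$ for some $t<\tau_L$. For $|R|\le\rho$, $\sigma$ lies between $0$ and the indicator of $|R|>(1-\gamma)\rho$. Elsewhere $\sigma\le0$. So $\ell\le-\Lambda^{-1}\log(1-\gamma)$.

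(iv) Take $J,M$ from Lemma 2 and a Borel set $E\subset J\times\{\rho\le|R|\le2\rho\}$. Let $e_T$ indicate that $(y_T,R_T)\in E$ and $D_T\le M$, and put $b=\sum_{T\ge0}e_T$. A counted visit has $\Sigma_T\le2M\rho$, and each earlier visit adds at least $\rho$ to this sum. So $b\le2M+1$. Also $\Sigma_T\ge|R_0|$ for $T\ge1$, so $b$ vanishes for large $|R|$. In

$$\sigma=e_0-\sum_{T\ge0}(e_T\circ L-e_{T+1})$$

the summands are nonnegative and their integrals telescope. Thus $\sigma$ is integrable, and Lemma 2 gives

$$\ell=\frac1\Lambda\lim_{T\to\infty}\int e_T\,d\nu\ \ge\ c_0\int_E\frac{dy\,dR}{|R|}. \tag{12}$$

## 4. Nonlinear Transient Process and the Mixing Probability

Chaos separates orbits of (2) and of $L$ which start at the same point. We therefore compare orbits which end at the same point. Two segments of length $T$ are *partners* if $(h_T,r_T)=(y_T,R_T)$ and

$$h_ty_t>0,\qquad \tfrac12\le z_t/Z_t\le2\qquad(t<T).$$

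Take a linear segment with $\Sigma_T\le\gamma_0$, where $\gamma_0$ is a small constant. Prescribe a shape at time $0$ or at time $T$. Choose trial complex numbers $z_t$ with $|z_t|<3|Z_t|$. The last equation of (2) then determines all shapes, with $\|v_t\|\le2$; when solving backward we take the root near $v_{t+1}$. Solve the other two equations backward from the end point, in the form

$$h_{t+1}=1-ah_t^2\Big(1+\frac{z_t^2V_t}{(1+z_t\bar v_t)^2}\Big),\qquad r_{t+1}=\frac{-2a\kappa h_tr_t}{1+z_t\bar v_t},$$

choosing the root $h_t$ near $y_t$. With $\delta_t=(h_t-y_t)/R_t$, these equations read

$$\Big(\frac{h_t}{y_t}\Big)^2\big(1+O(Z_t^2)\big)=1+2\kappa\delta_{t+1}Z_t,\qquad\frac{r_t}{R_t}=\frac{r_{t+1}}{R_{t+1}}\,\frac{y_t}{h_t}\,(1+z_t\bar v_t).$$

As long as $|\delta_{t+1}|\le1$, the first gives $\delta_t=\kappa\delta_{t+1}+O(Z_t)$. Induction from $\delta_T=0$ yields

$$|h_t-y_t|\le C\Sigma_T|R_t|,\qquad|r_t/R_t-1|\le C\Sigma_T. \tag{13}$$

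The new values $\tilde z_t=r_t/(h_t-r_t\bar v_t)$ satisfy $|\tilde z_t/Z_t-1|\le C\Sigma_T$ and are holomorphic in the trial values. By Cauchy's estimate, $z\mapsto\tilde z$ is a contraction of the ball $\max|z_t/Z_t|\le2$ when $\gamma_0$ is small. Its fixed point is real, and it is the unique partner with the prescribed shape.

Conversely, take a lattice segment with $S_T\le\gamma_0/2$, and iterate $L$ backward from its end point with the signs of $h_t$. For $\delta_t=(y_t-h_t)/r_t$ we find

$$(y_t/h_t)^2=1+2\kappa\delta_{t+1}z_t+O(z_t^2),\qquad R_t/r_t=(R_{t+1}/r_{t+1})\,c_t/y_t .$$

The same induction produces a linear partner. It is unique, since the end point and the signs determine it.

To compare probabilities we need the Jacobian. Use the tangent coordinates $\alpha=dh/r$, $\beta=dr/r$, $w=dv$, and put $\chi=\alpha-\bar v\beta-\bar w$. Differentiation of (2) gives

$$\begin{aligned}\kappa\alpha'&=\alpha+z\big(\bar v\alpha+V\beta+\overline{(v-\bar v)w}\big),\\ \beta'&=\beta+z\chi,\\ w_i'&=w_i+zv_iw_i+\tfrac z2(v_i^2-1)(\beta-z\chi).\end{aligned} \tag{14}$$

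This matrix is $\mathrm{diag}(\kappa^{-1},1,\dots,1)$ plus a matrix with absolute row sums $O(z)$, uniformly in $N$.

Follow the two tangent vectors which start from $(\alpha,\beta,w)=(1,0,0)$ and $(0,1,0)$. Multiply their $2\times2$ minors at time $t$ by $\kappa^t$. The diagonal part leaves these scaled minors unchanged if they involve $\alpha$, and multiplies the others by $\kappa$. So the largest of them grows by at most a factor $1+C|z_t|$ per step and stays bounded. The $\alpha\beta$ minor then changes by $O(z_t)$ per step. Therefore, at fixed initial shape,

$$\det\frac{\partial(h_T,r_T)}{\partial(h_0,r_0)}=\kappa^{-T}(r_T/r_0)^2\,(1+O(S_T)). \tag{15}$$

The determinant for $L^T$ is $\kappa^{-T}(R_T/R_0)^2$. By (13), the injective correspondence between the initial points of partners has Jacobian $1+O(\Sigma_T)$.

Let $\varphi_\gamma^\pm(y,\xi)$ be the supremum and the infimum of $\varphi(y',\xi')$ over $|y'-y|\le C\gamma$, $|\xi'/\xi-1|\le C\gamma$. We decrease $\gamma_0$ so that $C\gamma_0\le1/2$ and so that, for $\gamma\le\gamma_0$, both functions have compact support in $I^\circ\times\mathbb R^*$ and integral between $1/2$ and $2$. A change of variables gives the comparison.

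**Lemma 4.** *Fix $T$. Let $\mathcal G$ be a Borel set of initial data $(y,\xi)$ of linear segments with $\Sigma_T\le\gamma\le\gamma_0$. Let $\mathcal G'$ be the set of their partners with initial shape $u$. For small $s$, uniformly in $T$, $N$ and $u$,*

$$(1-C\gamma)\int_{\mathcal G}\varphi^-_\gamma\ \le\ P_{s,u}(\mathcal G')\ \le\ (1+C\gamma)\int_{\mathcal G}\varphi^+_\gamma .$$

We can now bound $S_\tau$. Let $\gamma\le\gamma_0/2$. By considering the first time at which the sum exceeds $\gamma$, we see that

$$1\{S_\tau>\gamma\}\le\sum_T\min(1,|z_T|/\gamma)\,1\{T<\tau,\ S_T\le\gamma\}.$$

The linear partner of a segment counted on the right has $\Sigma_T\le2\gamma$, and $|R_t|\le2\rho$ for $t\le T$. The common end point gives $\min(1,|z_T|/\gamma)\le2\min(1,|Z_T|/\gamma)$. Along one linear orbit, the sum of $\min(1,|Z_T|/\gamma)$ over such $T$ is at most $3\min(1,\Sigma_{\tau_L}/\gamma)$, where $\tau_L$ refers to the level $2\rho$. Lemma 4 and (11) give

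$$\limsup_{s\to0}\ \sup_{N,u}P_{s,u}(S_\tau>\gamma)\le C\,\Omega(\rho/\gamma).$$

Replacing $\gamma$ by $\gamma\gamma_0/2$ and using the concavity of $\Omega$, we obtain the same bound for the event $S_\tau\ge\gamma$ and all $\gamma\le1$. By (3), there is no mixing up to time $\tau$ if $S_\tau<\Delta(u)$.

For a lower bound, take $E$ as in (iv), with $2M\rho\le\gamma_0$. The partners of the counted visits have $S_T\le4M\rho$. A lattice orbit makes at most $4M+1$ such visits, since each adds at least $\rho$ to the sum. Summing Lemma 4 over $T$ and using (12), we obtain

$$\liminf_{s\to0}P_{s,u}\big(\exists T:\ (h_T,r_T)\in E,\ S_T\le4M\rho\big)\ \ge\ c_0\int_E\frac{dy\,dR}{|R|}. \tag{16}$$

Apply this with $J$ a neighbourhood of $0$, and with $\rho'=\rho/(4M)$ in place of $\rho$. Let $K$ be the middle half of $[\min g_i(u),\max g_i(u)]$, and take

$$E=\{\rho'\le R\le2\rho',\ y/R\in K\}.$$

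The integral in (16) is $W(u)\rho'/2$. On the event in (16) we have $T<\tau$, because $|r_t|\le|z_t|\le\rho$ for $t<T$, and $|r_T|\le\rho$. Also $\|v_T-u\|\le\rho/2$. For small $\rho$, the ratio $h_T/r_T$ therefore lies strictly between the extreme values of $g_i(v_T)$. By (4), the maps have mixed by time $T+1$. We have proved the following.

**Theorem 1.** *Assume (A). For $0<\rho,\gamma\le1$,*

$$\limsup_{s\to0}\ \sup_{N,u}P_{s,u}(S_\tau\ge\gamma)\le C\,\Omega(\rho/\gamma).$$

*Outside this event, up to time $\tau$ all maps keep their order apart from overall reversals, and the shape moves by less than $\gamma/2$.*

*Suppose that $u$ has at least three distinct entries and $\Delta(u)>0$. Let $\mathcal M$ be the event of mixing by time $\tau$. For all $\rho$ below a bound depending on $u$,*

$$c_0W(u)\,\rho\ \le\ \liminf_{s\to0}P_{s,u}(\mathcal M)\ \le\ \limsup_{s\to0}P_{s,u}(\mathcal M)\ \le\ C\,\Omega\big(\rho/\Delta(u)\big).$$

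Reference [3] noted the danger of a coincidence $f(x^+)=f(x^-)$ between the clusters and found it numerically negligible at large splitting. The lower bound shows that folding at the critical point causes mixing at arbitrarily small splitting as well.

## 5. The Half Chance and the Loss of Memory

We now follow the orbit beyond $\tau$. Keep only those linear orbits which have $\Sigma_{\tau_L}\le\gamma$, and $|R_t|\le(1-C\gamma)\rho$ for $t<\tau_L$. By (ii) and (iii), the others have limiting probability at most $C\gamma+C\Omega(\rho/\gamma)$. By (13), the partners of the retained orbits have $\tau=\tau_L$. In particular the partners belonging to different exit times form disjoint sets.

Let $p$ be coprime to $q$, and let $E_k$ be Borel sets indexed modulo $p$. Summing Lemma 4 over the exit time and using (10), we get

$$\liminf_{s\to0}\ \inf_{N,u}P_{s,u}\big(\tau<\infty,\ S_\tau\le2\gamma,\ (h_\tau,r_\tau)\in E_\tau\big)\ \ge\ \frac1p\sum_k\nu_\rho(E_k)-\mathcal E, \tag{17}$$

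where $\mathcal E=C\gamma+\|\varphi-\varphi^-_\gamma\|_1+C\Omega(\rho/\gamma)$. We can make $\mathcal E$ arbitrarily small by choosing first $\gamma$ and then $\rho$.

Consider a stable cycle of period $p$ for the shape $u^*$. Let $B_j$ be the set of points of the plane whose image at time $t$ is asymptotic to the cycle point numbered $t+j$. We call $j$ the phase, and we put $B=\bigcup_j B_j$. An orbit starts in $B_j$ exactly when it lies in $B_{j+\tau}$ at time $\tau$. Applying (17) to $E_k=B_{j+k}$ and to the complements of these sets, we find

$$\limsup_{s\to0}\big|P_{s,u^*}(B_j)-\nu_\rho(B)/p\big|\le\mathcal E .$$

Thus $P_{s,u^*}(B_j)$ has a limit $\pi/p$, where $\pi=\lim_{\rho\to0}\nu_\rho(B)$ depends neither on $j$ nor on $\varphi$.

Now give the clusters a relative width, $\|u-u^*\|\le\eta$. In (17) take compact sets $E_k\subset B_{j+k}$ which carry almost all of $\nu_\rho(B_{j+k})$. By (3), on this event the shape stays within $e^{2\gamma}\eta$ of $u^*$ up to time $\tau$. At that time the state is within $C\eta$ of an exact two-cluster state in $E_\tau$.

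The exact orbits from these compact sets converge uniformly to the cycle. They never reach the invariant line $r=0$, so $|r|$ is bounded below along them. Their maps stay at distance at least $2\min(\theta,1-\theta)|r|$ from the mean field. The Lipschitz constant of (1) and the local attraction of the cycle are uniform in $N$. Hence for small $\eta$ the perturbed orbit stays within $O(\eta)$ of the exact one forever and converges with the same phase. It never mixes.

**Theorem 2.** *Assume (A). Fix $\theta$ and a stable two-cluster cycle whose period $p$ is coprime to $q$. There is a number $\pi$, independent of $\varphi$, such that for every phase $j$*

$$\lim_{s\to0}P_{s,u^*}(B_j)=\pi/p .$$

*For every $\delta>0$ there are $s_0,\eta_0>0$, independent of $N$, such that $s\le s_0$ and $\|u-u^*\|\le\eta_0$ imply*

$$P_{s,u}\big(\text{no mixing at any time, and convergence to the cycle with phase }j\big)\ge\pi/p-\delta .$$

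For one-band chaos, $q=1$, every period is allowed. On an opposite phase cycle $r$ alternates in sign, so exactly half of the phases put a given cluster on top at even times. *The two outcomes of the switch therefore have the same limiting probability $\pi/2$.* This needs no information on the motion far from coherence, and the two populations may be unequal.

Suppose in addition, as the computations in [3] suggest for its parameters, that almost every two-cluster orbit near coherence ends on one of finitely many stable opposite phase cycles. Then the numbers $\pi$ add up to $1$, and the lower bounds in Theorem 2 exhaust the probability. As $s,\eta\to0$, the memory is kept with probability tending to $1$, and the switch occurs with probability tending to $1/2$.

It remains to show that $\pi>0$ can be proved without this supposition, and that the limit $\eta\to0$ is needed. Assume $q=1$ and (6). Then $I$ contains $[0,1]$, so $x^*\in I^\circ$. By Lemma 1, the basin for $\theta=1/2$ contains a closed rectangle $E$ so close to $(x^*,0)$ that (16) applies. For nearby $\theta$ the stable cycle persists, and $E$ stays in its basin. So $\pi>0$.

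Next fix an even $N$, any two-cluster shape $u^*$, and $\eta>0$. Choose a small $r_*>0$ such that $f(r_*)$ is a regular preimage of $x^*$. The state $r_*u^*$ becomes coherent in one step and later lands on the fixed point. The Jacobian determinant of (1) is $\kappa^{N-1}\prod_i f'(x_i)$, which is nonzero along this orbit. So every neighbourhood of $r_*u^*$ is mapped onto a neighbourhood of the fixed point. By Lemma 1, it meets the open basin of the period-two cycle for *every* division of the maps into two halves.

Fix one such division. Inside its basin, and close to $r_*u^*$, choose an open box $E\times\mathcal V$ in the coordinates $(h,r)$ and $v$. The shapes in $\mathcal V$ have two specified entries equal to $\pm1$ and $N-2$ free entries.

Draw the initial shape uniformly from the shapes within $\eta$ of $u^*$, independently of $(y,\xi)$. Each linear visit to $E$ counted in (iv) has a partner for every prescribed *final* shape in $\mathcal V$. By (3), the initial shape of this partner is within $\eta$ of $u^*$, provided $r_*$ is small and the box is close enough to $r_*u^*$. By (14), the full Jacobian determinant is at most $\kappa^{-T}(r_T/r_0)^2e^{CNS_T}$ in absolute value. The change of variables leading to (16) therefore gives the same bound for visits to $E\times\mathcal V$, multiplied by a positive constant depending on $N$, $\eta$ and $\mathcal V$.

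**Theorem 3.** *Assume (A), $q=1$ and (6). For $\theta$ near $1/2$ the period-two cycle has $\pi>0$.*

*Let $N$ be even, and draw the initial shape uniformly within any distance $\eta>0$ of any two-cluster shape. For every division of the maps into two halves, the probability of converging to the period-two cycle with these clusters stays bounded away from zero as $s\to0$.*

We close with parameters at which all the hypotheses hold. For a positive measure set of Benedicks–Carleson parameters accumulating at $a=2$, the measure $\mu$ exists and $q=1$[12]. Its density is at most $C+C\sum_k\lambda^{-k}|y-f^k(0)|^{-1/2}$, where $|f^k(0)|\ge e^{-\alpha k}$ and $\lambda>e^{\alpha/2}$[12]. This gives $\mu([-t,t])\le Ct$, and hence

$$\Omega(\rho)=O\big(\rho\log(1/\rho)\big).$$

On this set the entropy of $\mu$, which equals its Lyapunov exponent, varies continuously[13], and it is $\log2$ at $a=2$. So (A) and (6) hold for a positive measure set of $a$ near $2$ at $\varepsilon=0.3$, the coupling used in [3]. There the two bounds of Theorem 1 differ only by a logarithm.

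We have not verified (A) at the particular value $a=1.98$ of [3], although (6) holds there. The theorems start from a smooth ensemble near coherence, and they do not describe the input pulses which bring the lattice to it.

[1] K. Kaneko, Phys. Rev. Lett. **63**, p. 219 (1989); Physica **41D**, p. 137 (1990).

[2] T. Shimada, arXiv:chao-dyn/9810007 (1998).

[3] T. Shimada and S. Tsukada, arXiv:nlin/0012036 (2000).

[4] N. J. Balmforth, A. Jacobson and A. Provenzale, Chaos **9**, p. 738 (1999); O. Popovych, Yu. Maistrenko and E. Mosekilde, Phys. Rev. **E64**, 026205 (2001).

[5] A. Pikovsky, O. Popovych and Yu. Maistrenko, Phys. Rev. Lett. **87**, 044102 (2001).

[6] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Ch. XI (Wiley, 1971); H. Kesten, Ann. Probab. **2**, p. 355 (1974).

[7] S. P. Lalley, Acta Math. **163**, p. 1 (1989); J. Aaronson and M. Denker, Probab. Theory Relat. Fields **123**, p. 28 (2002).

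[8] C. T. McMullen, *Complex Dynamics and Renormalization* (Princeton, 1994).

[9] F. Ledrappier, Ergod. Th. Dynam. Sys. **1**, p. 77 (1981).

[10] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Chs. III and V (Springer, 1993).

[11] M. Lyubich, Ann. of Math. **156**, p. 1 (2002).

[12] L.-S. Young, Commun. Math. Phys. **146**, p. 123 (1992).

[13] J. M. Freitas, Nonlinearity **18**, p. 831 (2005).
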